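\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Spectra of finite complex networks at polynomial resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica and cavity methods give the spectrum of an infinite random network
with prescribed expected degrees. We prove that their prediction describes a
network of $N$ nodes and finite mean degree down to energy scales that vanish as
a power of $N$, at every energy. For bounded expected degrees the mean integrated
density of states at resolution $\eta$ is correct to order $1/(N\eta^3)$, and the
spectrum of a single network is correct to order $N^{-1/4}$ in L\'evy distance,
up to logarithms. For any degree distribution with bounded mean the latter error
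is $O(N^{-1/8})$. We also prove that population dynamics reaches the prediction
at a cost polynomial in $1/\eta$. We give corresponding results for the Laplacian
and for networks with weight-degree correlations.
\end{abstract}
\maketitle

Diffusion, synchronization and linear stability on a network are controlled by
the eigenvalues of its adjacency matrix or Laplacian. When the mean degree is
finite these spectra have structure on all scales, including a dense set of delta
peaks. It is therefore important to know how much of this structure an
infinite-size theory predicts correctly for a finite network.

The replica treatment of sparse matrices goes back to Rodgers and Bray \cite{RB}.
Bianconi \cite{Bianconi} and K\"uhn \cite{Kuhn} reduced it to a distributional
equation that can be solved by population dynamics, and Rogers et al.\
\cite{Rogers} gave a cavity derivation. Reference \cite{Bianconi} covers the
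adjacency matrix, the Laplacian and weighted links in the hidden-variable
ensemble. The limit $N\to\infty$ has been justified rigorously
\cite{KSV,BL,AHM,Tour}. The underlying approximation of the network by a tree,
however, fails at distances of order $\ln N$ above the percolation threshold. It
gives access to $O(\ln N)$ moments, and so to a logarithmic resolution in energy.

Much finer scales have been reached for Erd\H{o}s--R\'enyi graphs of diverging
mean degree \cite{EKYY,ADK,HK}. Most recently Bourgade et al.\ \cite{BCHHK} proved
an energy-averaged law on all scales above $1/N$, however slowly the degree
diverges. They compare the spectrum with the semicircle, so their error does not
vanish at fixed mean degree. At fixed degree there are fine-scale results for
random regular graphs \cite{BHY}, random lifts \cite{HX} and weakly disordered
regular graphs \cite{OAI}, where the cavity fields are deterministic or nearly so.
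We know of no power-law rate for supercritical Erd\H{o}s--R\'enyi or
hidden-variable networks of fixed mean degree. For population dynamics,
Olvera-Cravioto \cite{OC} proved convergence with bounds based on the Lipschitz
constant of the recursion. Here that constant is of order $\eta^{-2}$, so the
bounds grow exponentially with the number of iterations.

In this work we obtain power-law bounds for both problems. Theorems 1 and 2
compare the spectrum of a finite network with the prediction of \cite{Bianconi}.
Theorem 3 bounds the error of population dynamics, and Theorem 4 compares the
whole distribution of the local Green function with the predicted one. We assume
nothing about localization or about the regularity of the limiting spectrum.

The first two theorems come from interpolating between two copies of the network
and one network of twice the size. Such interpolations are used for spin glasses
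and optimization problems \cite{GT,FL,BGT}, where the derivative has a definite
sign. We show instead that the derivative is small, because it is essentially
quadratic in the difference between two statistically identical halves. The last
two theorems use the hyperbolic geometry of the cavity recursion, as in
\cite{FHS,AB}. The new ingredient is a weight that makes the distributional
equation a contraction at every energy.

\section{Counting the eigenvalues of a matrix}

Let $H$ be a real symmetric $N\times N$ matrix, and let $F_N(E)$ be the fraction
of its eigenvalues $\lambda_n$ that are at most $E$. Throughout, $z=E+i\eta$ with
$0<\eta\le1$. The smoothed counting function is
\be
\Phi(z)=-\frac1\pi\sum_n\arg(\lambda_n-z)
=\frac N\pi\int\frac{\eta\,F_N(E')\,dE'}{(E-E')^2+\eta^2},
\ee
with arguments in $(-\pi,0)$. It is harmonic in $z$, and $\partial_E\Phi/N$ is the
spectral density at resolution $\eta$. A perturbation of rank $r$ changes $NF_N$,
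and hence $\Phi$, by at most $r$.

Write $G=(H-z)^{-1}$, $I_x=\im G_{xx}$ and $R_x=\sum_y|(H-z)_{xy}|^2$. If $G'$ is
the resolvent after a perturbation of rank at most two, then
\be
\sum_y|G_{xy}|^2=\frac{I_x}{\eta},\qquad
\frac1{I_x}\le\frac{R_x}{\eta},\qquad
\sum_x|G'_{xx}-G_{xx}|\le\frac4\eta .
\label{ward}
\ee
The first relation is the Ward identity. The second follows from it by applying
Cauchy--Schwarz to $1=\sum_y(H-z)_{xy}G_{yx}$. The third holds because $G'-G$ has
rank at most two and norm at most $2/\eta$.

For $a,b$ in the upper half-plane put
\be
\Gamma(a,b)=\frac{|a-b|^2}{\im a\,\im b},\qquad
\delta(a,b)=\frac{|a-b|}{|a-\bar b|}=\sqrt{\frac{\Gamma}{4+\Gamma}} .
\ee
Both are invariant under the M\"obius automorphisms of the half-plane, such as
$a\mapsto-1/a$, and $\delta\le1$ is a metric, the pseudo-hyperbolic distance. With
the norm $\|f\|_*^2=\int_0^\infty|f(\tau)|^2d\tau/\tau$, Frullani's integral gives
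\be
\ln(-ia)=\int_0^\infty\frac{e^{-\tau}-e^{i\tau a}}{\tau}\,d\tau,\qquad
\|e^{i\tau a}-e^{i\tau b}\|_*^2=\ln\Big(1+\frac{\Gamma(a,b)}4\Big)
\le\frac{\Gamma(a,b)}4 .
\label{frullani}
\ee

Finally, let $n_e$ be independent Poisson variables of means $m_e$, and put
$\Delta_ef=f(n+1_e)-f(n)$. We use the derivative formula, the Poincar\'e
inequality and the Mecke identity \cite{LP}:
\be
\frac{\partial\,\E f}{\partial m_e}=\E\Delta_ef,\qquad
\Var f\le\sum_em_e\E|\Delta_ef|^2,\qquad
m_e\E f(n+1_e)=\E\,n_ef(n).
\label{poisson}
\ee
The letter $C$ denotes constants, which are absolute unless stated otherwise.

\section{Finite-size spectra of the adjacency matrix}
\label{adj}

Fix hidden variables $q_1,\dots,q_N>0$, and put $\ell=\sum_iq_i=N\avg q$ and
$\omega_i=q_i/\ell$. The entries $a_{ij}=a_{ji}$, $i<j$, of the adjacency matrix
are independent, equal to $1$ with probability $\min(1,q_iq_j/\ell)$ and to $0$
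otherwise. Constant $q_i$ gives the Erd\H{o}s--R\'enyi graph.

For a probability law $\nu$ on the upper half-plane, let $T_i\nu$ be the law of
\be
g_0=-\frac1X,\qquad X=z+\sum_{l=1}^kg_l ,
\label{cavity}
\ee
where $k$ is Poisson of mean $q_i$ and the $g_l$ are independent with law $\nu$.
Put $T=\sum_i\omega_iT_i$. The prediction for the spectrum is the distribution
function $F$ defined by
\be
\nu_*=T\nu_*,\qquad
\int\frac{dF(\lambda)}{\lambda-z}=\frac1N\sum_i\int g\,d(T_i\nu_*)(g).
\label{prediction}
\ee
These are the recursive equations of \cite{Bianconi}, in the variables $h=iX$ and
$\hat h=ig$. We write $\phi(z)=-\pi^{-1}\int\arg(\lambda-z)\,dF(\lambda)$.

We take the following facts from \cite{BJR,BL,Tour}. Consider the random tree in
which a node of label $i$ has a Poisson$(q_i)$ number of children, with independent
labels of law $\omega$. The Green function at a root of label $i$ has law
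$T_i\nu_*$, where $\nu_*=T\nu_*$. If the list $q_1,\dots,q_N$ is repeated $r$ times
and $r\to\infty$, the network converges locally to this tree with a uniform root
label, and its mean spectral distribution converges weakly to $F$. The analogous
statements hold for the Laplacian and for weighted links. No rate is assumed.

Suppose for now that all $q_i\le Q$, where $Q\ge1$, and put
$\Lambda=Q+\ln N+|z|$.

\medskip\noindent{\it Doubling the network.}
We first pass to the matrix $H=\sum_{i,j}n_{ij}V_{ij}$, where
$V_{ij}=e_ie_j^T+e_je_i^T$ and the $n_{ij}$ are independent Poisson variables of
mean $q_iq_j/2\ell$, one for each ordered pair. We can couple $n_{ij}+n_{ji}$ to
$a_{ij}$ so that they differ with probability at most $(q_iq_j/\ell)^2$. These
probabilities sum to at most $Q^2$, and the mean number of loops is at most $Q$.
By the rank bound, $\E\Phi$ changes by at most $CQ^2$.

Now take $2N$ nodes $x=(i,s_x)$ with $s_x=\pm1$, and set $q_x=q_i$ and
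$\omega_x=q_x/2\ell$. For $0\le t\le1$ give $n_{xy}$ the mean
\be
m_{xy}=\ell\,\omega_x\omega_y(1+t\,s_xs_y).
\ee
At $t=1$ we have two independent copies of the Poisson network. At $t=0$ we have
the Poisson network of the list repeated twice. By (\ref{poisson}),
\be
\frac{d}{dt}\E\Phi=\ell\;\E\sum_{x,y}\omega_x\omega_ys_xs_y\,\Delta_{xy}\Phi .
\label{derivative}
\ee

For every $t$ the degree $k_x=\sum_y(n_{xy}+n_{yx})$ has mean $q_x$ and satisfies
$\E e^{k_x}\le e^{4Q}$. By a union bound, $k_{\max}=\max_xk_x$ satisfies
$\E k_{\max}^3\le C\Lambda^3$. Since $R_x\le(|z|+2k_x)^2$, we have
\be
\E R_x\le C\Lambda^2,\qquad \E(Q+k_{\max})R_x\le C\Lambda^3,\qquad
\ell\sum_x\omega_x^2\le Q .
\label{moments}
\ee

\medskip\noindent{\it Adding one link.}
For $x\ne y$ let $\mathsf g$ be the $2\times2$ block of $G$ on these nodes, with
entries $a=G_{xx}$, $b=G_{yy}$ and $\xi=G_{xy}$. Let $V$ be the same block of
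$V_{xy}$. Adding the link multiplies $\det(H-z)$ by
$\det(1+V\mathsf g)=(1+\xi)^2-ab$. Switching the link on continuously shows that
\be
\Delta_{xy}\Phi=\varphi(a,b,\xi)\equiv
-\frac1\pi\left[\arg\det(\mathsf g^{-1}+V)-\arg\det\mathsf g^{-1}\right].
\ee
Here $\arg\det$ is the sum of the arguments of the two eigenvalues, which lie in
the lower half-plane whenever $\im\mathsf g$ is positive definite. On this whole
convex domain $|\varphi|\le2$, and $-\pi\varphi$ is a continuous branch of
$\arg[(1+\xi)^2-ab]$.

At fixed $a,b$ the domain contains the disc $|\xi|<r=(\im a\,\im b)^{1/2}$, on which
$\varphi$ is harmonic in $\xi$. The derivative estimates for bounded harmonic
functions give $|1-ab|^{-1}\le C/r$ and, for $|\xi|\le r/2$,
\be
\Big|\varphi(a,b,\xi)-\varphi(a,b,0)+\frac2\pi\im\frac{\xi}{1-ab}\Big|
\le\frac{C|\xi|^2}{\im a\,\im b}.
\label{taylor}
\ee
The same inequality holds for $|\xi|>r/2$, since its left side is at most
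$4+C|\xi|/r$. We insert (\ref{taylor}) in (\ref{derivative}) and estimate the three
resulting sums.

\medskip\noindent{\it Terms containing $G_{xy}$.}
Put $\Theta=\sum_x\omega_x^2/(\eta I_x)$. The remainder in (\ref{taylor})
contributes at most $C$ times
\be
\sum_{x,y}\frac{\omega_x\omega_y|G_{xy}|^2}{I_xI_y}
\le\sum_{x,y}\frac{\omega_x^2|G_{xy}|^2}{I_x^2}=\Theta .
\ee
For the linear term put $X_x=-1/G_{xx}$, so that $1/(1-ab)=X_x/(X_x+G_{yy})$. Define
vectors with components $\alpha_x(\tau)=\omega_xs_xX_xe^{i\tau X_x}$ and
$\beta_y(\tau)=\omega_ys_ye^{i\tau G_{yy}}$. Then
\be
\sum_{x,y}\omega_x\omega_ys_xs_y\frac{G_{xy}X_x}{X_x+G_{yy}}
=-i\int_0^\infty\alpha(\tau)^TG\,\beta(\tau)\,d\tau .
\label{linear}
\ee
We have $\int|\alpha_x|^2d\tau=\int|\beta_x|^2d\tau=\omega_x^2/2I_x$ and
$\|G\|\le1/\eta$, so (\ref{linear}) has modulus at most $\Theta/2$.

For $x=y$, each of $\Delta_{xx}\Phi$, $\varphi(a,a,0)$ and $a/(1-a^2)$ is bounded
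by $C/(\eta I_x)$, because $I_x\le|a|\le1/\eta$. Such terms can therefore be added
or dropped at a cost $C\Theta$. By (\ref{ward}) and (\ref{moments}),
\be
\ell\,\E\Theta\le C\Lambda^3/\eta^2 .
\label{theta}
\ee

\medskip\noindent{\it The order parameters.}
Up to functions of $x$ alone or $y$ alone, $\varphi(a,b,0)$ equals
$-\pi^{-1}\arg(X_x+G_{yy})$. Those functions drop out of the sum because
$\sum_x\omega_xs_x=0$. Thus (\ref{frullani}) gives
\be
\sum_{x,y}\omega_x\omega_ys_xs_y\,\varphi(G_{xx},G_{yy},0)
=\frac1\pi\im\int_0^\infty\chi(\tau)\hat\chi(\tau)\frac{d\tau}\tau ,
\label{quadratic}
\ee
where
\be
\chi(\tau)=\sum_x\omega_xs_xe^{i\tau X_x},\qquad
\hat\chi(\tau)=\sum_x\omega_xs_xe^{i\tau G_{xx}} .
\ee
These play the role of the Gaussian-mixture order parameters of
\cite{Bianconi,Kuhn} (see also \cite{KSV}), taken as differences between the two
halves. Exchanging the halves preserves the ensemble, so $\E\chi=\E\hat\chi=0$ for
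every $t$. Only their fluctuations contribute to (\ref{quadratic}).

Let primes refer to the matrix $H+V_{uv}$. We apply the Poincar\'e inequality at
each $\tau$, and then the triangle inequality, (\ref{frullani}) and the invariance
of $\Gamma$. This gives the first line of
\begin{align}
\E\|\chi\|_*^2&\le\frac14\sum_{u,v}m_{uv}\,
\E\Big(\sum_x\omega_x\frac{|G'_{xx}-G_{xx}|}{\sqrt{I_xI'_x}}\Big)^2\nonumber\\
&\le\frac1\eta\sum_x\omega_x^2\sum_{u,v}m_{uv}\,
\E\frac{|G'_{xx}-G_{xx}|}{I_xI'_x}.
\label{variance}
\end{align}
The second line follows from Cauchy--Schwarz and the last bound in (\ref{ward}).
Since $G'-G=-GV_{uv}G'$ and $\|V_{uv}\|\le2$,
\be
\frac{|G'_{xx}-G_{xx}|}{I_xI'_x}\le
\frac{|G_{xu}|^2+|G_{xv}|^2}{I_x^2}+\frac{|G'_{xu}|^2+|G'_{xv}|^2}{I_x'^2}.
\ee
The Mecke identity removes the primes from the last term and replaces $m_{uv}$ by
$n_{uv}$. The sum over $u,v$ in the second line of (\ref{variance}) is therefore at
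most
\be
\E\sum_u(q_u+k_u)\frac{|G_{xu}|^2}{I_x^2}
\le\E\frac{Q+k_{\max}}{\eta I_x}\le\frac{C\Lambda^3}{\eta^2}.
\ee
Hence $\ell\,\E\|\chi\|_*^2\le C\Lambda^4/\eta^3$, and the same argument applies to
$\hat\chi$. As (\ref{quadratic}) is bounded by $\|\chi\|_*\|\hat\chi\|_*$, we conclude
with (\ref{theta}) that $|d\,\E\Phi/dt|\le C\Lambda^4/\eta^3$.

Let $\phi_j$ be the value of $\E\Phi$ per node for the Poisson network of the list
repeated $2^j$ times. Integrating over $t$ gives
\be
|\phi_{j+1}-\phi_j|\le\frac{C(\Lambda+j)^4}{2^jN\eta^3}.
\ee
Weak convergence gives $\phi_j\to\phi(z)$. Summing over $j$, we obtain our main
estimate.

\medskip\noindent{\bf Theorem 1.} {\it If all $q_i\le Q$, with $Q\ge1$, then for every
$N$, every real $E$ and every $0<\eta\le1$,}
\be
\Big|\frac1N\E\Phi(z)-\phi(z)\Big|\le C\,\frac{(Q+\ln N+|z|)^4}{N\eta^3}.
\label{main}
\ee

Since the difference is harmonic, the mean spectral density at resolution
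$\eta\le1/2$ has error at most $C\Lambda^4/(N\eta^4)$. A correction of order $1/N$
is really present: for $q_i=d$ the mean second moment is $d-d/N$, while that of $F$
is $d$.

\medskip\noindent{\it A single network.}
We now remove the smoothing and the average. The L\'evy distance $d_L(F_N,F)$ is the
infimum of the $\epsilon$ such that
$F(E-\epsilon)-\epsilon\le F_N(E)\le F(E+\epsilon)+\epsilon$ for all $E$. Put
$\Lambda_0=Q+\ln N$ and $\epsilon=\Lambda_0N^{-1/4}$. As $d_L\le1$, we may assume
$\epsilon\le1$.

Fix a smooth probability density $f$ supported in $[-1,1]$, and a smooth cutoff
$\zeta(y)$ equal to $1$ for $y\le1/2$ and to $0$ for $y\ge1$. In the manner of the
Helffer--Sj\"ostrand formula, set $\tilde f(x,y)=\zeta(y)[yf(x)-y^3f''(x)/6]$, so
that $|\nabla^2\tilde f|\le Cy^3$. The function $U=\E\Phi/N-\phi$ is the Poisson
integral of $U_0=\E F_N-F$. As $\eta\to0$ we have $U\to U_0$ and
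$\eta\,\partial_\eta U\to0$, boundedly and for almost every $E$. Green's formula
therefore gives
\be
\int f(x)U_0(E+\epsilon x)\,dx
=-\iint_{y>0}U\big(E+\epsilon(x+iy)\big)\,\nabla^2\tilde f\,dx\,dy .
\ee
For $|E|=O(\Lambda_0)$, Theorem 1 bounds the right side by
$C\Lambda_0^4/(N\epsilon^3)=C\epsilon$. By monotonicity, in this range
\be
F(E-2\epsilon)-C\epsilon\le\E F_N(E)\le F(E+2\epsilon)+C\epsilon .
\label{sandwich}
\ee

The norm of the matrix is at most twice the largest degree. Hence, with probability
at least $1-1/N$, the spectrum lies strictly inside an interval
$|E|\le C\Lambda_0$. Cover this interval by a grid of spacing $\epsilon$, which has
$O(N^{1/4})$ points. The Efron--Stein inequality and the rank bound give
$\Var F_N(E)\le2Q/N$. The maximum of $|F_N-\E F_N|$ over the grid thus has mean at
most $C(N^{1/4}Q/N)^{1/2}\le C\epsilon$. Using (\ref{sandwich}) on the grid and
monotonicity elsewhere, we get $\E\,d_L(F_N,F)\le C\epsilon$.

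For an arbitrary list, delete the nodes with $q_i>Q$ and let $p(Q)$ be their
fraction. If $\ell'$ is the sum of the remaining $q_i$, what is left is a
hidden-variable network with variables $q_i\ell'/\ell\le Q$. By Cauchy interlacing
$F_N$ changes by at most $p(Q)$. The same holds for the repeated lists, and so for
$F$. We may assume $p(Q)\le1/2$, so that at least $N/2$ nodes remain. This proves the
following.

\medskip\noindent{\bf Theorem 2.} {\it For all $q_1,\dots,q_N>0$ and all $Q\ge1$,}
\be
\E\,d_L(F_N,F)\le C\,(Q+\ln N)\,N^{-1/4}+2p(Q).
\label{levy}
\ee

For Erd\H{o}s--R\'enyi graphs of any fixed mean degree the error is
$O(N^{-1/4}\ln N)$. For scale-free networks with $p(Q)=O(Q^{1-\gamma})$, the choice
$Q=N^{1/(4\gamma)}$ gives $O(N^{-(\gamma-1)/(4\gamma)})$. In all cases
$p(Q)\le\avg q/Q$, and $Q=N^{1/8}$ gives the bound $C(1+\avg q)N^{-1/8}$.

\medskip\noindent{\it Contraction of the recursive equation.}
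We turn to the solution of (\ref{prediction}). In the rest of this section
$1/Q\le q_i\le Q$ and $|z|\le Q$, and the constants $C,c>0$ depend only on $Q$.

Let $X'$ be distributed as $X$ in (\ref{cavity}), with label drawn from $\omega$ and
inputs from $\nu_*$, independently of everything else. Then $g'=-1/X'$ has law
$\nu_*$. Writing $\E'$ for the average over $X'$, define
\be
J(g)=\E'\,\frac{4\im g\,\im X'}{|X'+g|^2}\le1,\qquad
K(g)=\E'\,\frac{4\im g}{|X'+g|^2}.
\ee
The weight $J$ is the mean transmission probability of a link that joins a branch
with Green function $g$ to an independent branch. We measure the distance from a law
$\nu$ to $\nu_*$ by
\be
D(\nu)^2=\inf\E\,J(g)\,\delta(g,h)^2,
\ee
where the infimum is over couplings of $g\sim\nu_*$ and $h\sim\nu$.

Take such a coupling. Draw a label $i$ from $\omega$, a Poisson$(q_i)$ number $k$,
and $k$ independent pairs $(g_l,h_l)$. Form $X$ and $g_0$ from the $g_l$ by
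(\ref{cavity}), and $h_0$ likewise from the $h_l$. Cauchy--Schwarz gives
$\Gamma(g_0,h_0)\le\sum_l(\im g_l/\im X)\,\Gamma(g_l,h_l)$. The coefficients sum to
less than one, and $\delta^2$ is an increasing concave function of $\Gamma$ that
vanishes at zero. This gives the first of the relations
\be
\delta(g_0,h_0)^2\le\sum_l\frac{\im g_l}{\im X}\,\delta(g_l,h_l)^2,\qquad
J(g_0)=\E'\,\frac{4\im g'\,\im X}{|X+g'|^2}.
\label{symmetry}
\ee
The second holds because both sides equal $\E'[4\im X\im X'/|XX'-1|^2]$.

We multiply the two relations and use the Mecke identity twice. The first use takes
a pair $(g,h)$ out of the Poisson sum, and the second absorbs $g'$ into it:
\begin{align}
\E\,J(g_0)\delta(g_0,h_0)^2
&\le\E\sum_l\frac{4\im g'\,\im g_l\;\delta(g_l,h_l)^2}{|X+g'|^2}
=\E\,\frac{4q_i\im g'\,\im g\;\delta(g,h)^2}{|X+g+g'|^2}\nonumber\\
&=\E\,\frac{4(\sum_l\im g_l)\im g\;\delta(g,h)^2}{|X+g|^2}
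=\E\,[J(g)-\eta K(g)]\,\delta(g,h)^2 .
\label{htheorem}
\end{align}
Here $X$, $g'$ and $(g,h)$ are independent, and we used $\sum_l\im g_l=\im X-\eta$.

Since $|g|\le1/\eta$, we have $\E'|X'+g|\le C/\eta$. By Jensen's inequality
$S=\E'|X'+g|^{-2}\ge c\eta^2$. Now $K=4S\im g$ and $J\le4S^{1/2}\im g$, so
$K\ge c\eta J$. Therefore
\be
D(T\nu)\le(1-c\eta^2)\,D(\nu)\qquad\mbox{for every law }\nu .
\label{contraction}
\ee

To remove the weight, note that $J\ge\eta K\ge c\eta^3\im g$. From
$\im g_l\ge\eta|g_l|^2$ we also get
\be
\frac1{\im g_0}=\frac{|X|^2}{\im X}
\le\frac{(|z|^2+k)(1+\sum_l|g_l|^2)}{\im X}\le\frac{|z|^2+k}{\eta}.
\label{inverse}
\ee
Thus $\E[1/J(g_0)]\le C\eta^{-4}$. Let $W_\delta$ and $W$ be the Wasserstein-1
distances for the metrics $\delta(g,h)$ and $|g-h|$. In the coupling above $g_0$ and
$h_0$ share their label, and $1/N\le C\omega_i$. Cauchy--Schwarz and
(\ref{htheorem}) then give
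\be
\frac1N\sum_iW_\delta(T_i\nu,T_i\nu_*)\le C\eta^{-2}D(\nu).
\label{unweight}
\ee
We shall also use
\be
D(\nu)\le D(\nu')+W_\delta(\nu,\nu')^{1/2},\qquad
W_\delta(T_i\nu,T_i\nu')\le\frac{Q}{2\eta}\,W(\nu,\nu').
\label{triangle}
\ee
The first is the triangle inequality, together with $J\le1$ and $\delta^2\le\delta$.
The second holds because $\delta(X,Y)\le|X-Y|/2\eta$ when $\im X,\im Y\ge\eta$.

\medskip\noindent{\it Sampling errors.}
Let $\nu$ be a random law on the disc $|g|\le2/\eta$, and let $M\ge1$. Suppose that
$\Var\int f\,d\nu\le C/(M\eta^2)$ for every 1-Lipschitz $f$. We claim that
\be
\E\,W(\nu,\E\nu)\le C\eta^{-1}M^{-1/4}.
\label{sampling}
\ee
We use Fourier smoothing, as in \cite{BobL}, after rescaling to $\eta=1$. A
1-Lipschitz $f$ on the disc extends to a $C$-Lipschitz function on the torus
$(\mathbb R/2\pi\mathbb Z)^2$, whose Fourier coefficients obey
$\sum_{n\in\mathbb Z^2}|n|^2|f_n|^2\le C$. Multiplying $f_n$ by
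$e^{-\sigma^2|n|^2}$ changes $f$ uniformly by at most $C\sigma$. By Kantorovich
duality and Cauchy--Schwarz,
\be
W(\nu,\E\nu)\le C\sigma+C\Big(\sum_{n\ne0}\frac{e^{-2\sigma^2|n|^2}}{|n|^2}
\Big|\int e^{in\cdot g}\,d(\nu-\E\nu)\Big|^2\Big)^{1/2}.
\ee
Each integral has mean square at most $C|n|^2/M$. The right side thus has mean at
most $C\sigma+C/(\sigma\sqrt M)$, and $\sigma=M^{-1/4}$ gives (\ref{sampling}).

\medskip\noindent{\it Population dynamics.}
We analyse the version of the algorithm in which the whole population is renewed at
each step. Start from any $M$ points of the upper half-plane. Produce each member of
the next generation independently, as follows:
\begin{itemize}
\item pick a label $i$ according to $\omega$, and a Poisson number $k$ of mean $q_i$;
\item sample $g_1,\dots,g_k$ from the current generation, with replacement;
\item store $-1/(z+g_1+\dots+g_k)$.
\end{itemize}
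Let $P_s$ be the empirical law of generation $s$. Given $P_s$, the law $P_{s+1}$
comes from $M$ independent samples of $TP_s$, so (\ref{sampling}) applies to it.
Comparing $TP_{s+1}$ with $T(TP_s)$ by (\ref{triangle}), and using
(\ref{contraction}), we find
\be
\E D(TP_{s+1})\le(1-c\eta^2)\,\E D(TP_s)+C\eta^{-1}M^{-1/8}.
\ee
As $D\le1$, it follows that $\E D(TP_s)\le e^{-c\eta^2s}+C\eta^{-3}M^{-1/8}$. We
apply (\ref{unweight}) to $\nu=TP_{s-1}$. Replacing $TP_{s-1}$ by $P_s$ costs at
most $C\eta^{-2}M^{-1/4}$, by (\ref{triangle}) and (\ref{sampling}). We have proved
the following.

\medskip\noindent{\bf Theorem 3.} {\it Let $1/Q\le q_i\le Q$ and $|z|\le Q$. For every
initial population,}
\be
\frac1N\sum_i\E\,W_\delta(T_iP_s,T_i\nu_*)
\le C\big(\eta^{-2}e^{-c\eta^2s}+\eta^{-5}M^{-1/8}\big).
\ee

Green functions satisfy $|g-h|\le2\delta(g,h)/\eta$. The spectral density obtained by
putting $P_s$ in place of $\nu_*$ in (\ref{prediction}) therefore has mean error at
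most $\epsilon$ once $s\ge C\eta^{-2}\ln(C/\epsilon\eta)$ and
$M\ge C(\epsilon\eta^6)^{-8}$.

\medskip\noindent{\it The fields of the finite network.}
The network itself is an approximate fixed point of $T$. Let $\nu_N$ give mass
$\omega_j$ to each point $G_{jj}$, and put $\bar\nu=\E\nu_N$. By (\ref{ward}), one
link changes $\int f\,d\nu_N$ by at most $C/(N\eta)$ for 1-Lipschitz $f$. The
Efron--Stein inequality then shows that (\ref{sampling}) holds for $\nu_N$ with $M=N$.

Let $G^{(i)}$ and $\nu_N^{(i)}$ refer to the network with the links of node $i$
erased. They are independent of those links, and
$W(\nu_N^{(i)},\nu_N)\le C/(N\eta)$ by (\ref{ward}). The Schur complement formula reads
\be
-\frac1{G_{ii}}=z+\sum_ja_{ij}G^{(i)}_{jj}+\sum_{j\ne j'}a_{ij}a_{ij'}G^{(i)}_{jj'} .
\ee
The last sum has mean modulus at most
$CN^{-2}\E\sum_{j,j'}|G^{(i)}_{jj'}|\le C/(\eta\sqrt N)$, so dropping it costs
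$C/(\eta^2\sqrt N)$ in $W_\delta$. In the first sum the $a_{ij}$ can be replaced by
independent Poisson variables of means $q_i\omega_j$, except with probability $C/N$.
After these changes the conditional law of $G_{ii}$ is $T_i\nu_N^{(i)}$. By
(\ref{triangle}) and (\ref{sampling}), the law $\mathcal L_i$ of $G_{ii}$ satisfies
\be
W_\delta(\mathcal L_i,T_i\bar\nu)\le C\eta^{-2}N^{-1/4}.
\ee
Averaging with the weights $\omega_i$ gives the same bound on
$W_\delta(\bar\nu,T\bar\nu)$. Then (\ref{triangle}) and (\ref{contraction}) give
$D(\bar\nu)\le C\eta^{-3}N^{-1/8}$, and (\ref{unweight}) completes the proof of the
following.

\medskip\noindent{\bf Theorem 4.} {\it Let $1/Q\le q_i\le Q$ and $|z|\le Q$. Then}
\be
\frac1N\sum_iW_\delta(\mathcal L_i,T_i\nu_*)\le C\eta^{-5}N^{-1/8}.
\ee

The recursive equation thus gives the joint distribution of the real and imaginary
parts of the local Green function whenever $\eta\gg N^{-1/40}$.

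\section{Finite-size spectra of the Laplacian}

For the Laplacian a link contributes $V_{xy}=(e_x-e_y)(e_x-e_y)^T$. The field is still
$X=z+\sum_lg_l$ and the Green function at the root is still $-1/X$. The message passed
along a link is now
\be
g_0=\psi(X)=-1-\frac1{X-1},
\ee
and $F$ is defined by the mean of $-1/X$. The map $\psi$ is an automorphism of the
half-plane, so it preserves $\Gamma$ and $\delta$.

The bounds $\|V_{xy}\|\le2$ and $R_x\le(|z|+2k_x)^2$ of Sec.~\ref{adj} remain valid.
Adding a link multiplies the determinant by $1+a+b-2\xi$, where
\be
1+a+b=\frac{[X_x+\psi(X_y)]\,(X_y-1)}{X_xX_y}.
\ee
Hence (\ref{taylor}) holds with $-\xi/(1+a+b)$ in place of $\xi/(1-ab)$. In
(\ref{linear}) and (\ref{quadratic}) we keep $\alpha$ and $\chi$ and take
\be
\beta_y=\omega_ys_y\frac{X_y}{X_y-1}\,e^{i\tau\psi(X_y)},\qquad
\hat\chi=\sum_y\omega_ys_ye^{i\tau\psi(X_y)} .
\ee
Since $\im\psi(X)=\im X/|X-1|^2$, we still have
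$\int|\beta_y|^2d\tau=\omega_y^2/2I_y$. The estimate (\ref{variance}) for $\hat\chi$
is unchanged by the invariance of $\Gamma$. Thus {\it Theorem 1 holds for the Laplacian}.

Deleting a hub now changes the diagonal entries of its neighbours. We therefore first
erase the links of the nodes with $q_i>Q$, a perturbation whose mean rank is at most
$\sum_{q_i>Q}q_i$, and then delete these nodes. The proof of Theorem 2 gives
\be
\E\,d_L(F_N,F)\le C\,(Q+\ln N)\,N^{-1/4}+\frac CN\sum_{q_i>Q}q_i .
\ee
For scale-free networks with $\gamma>2$ this is
$O(N^{-(\gamma-2)/(4\gamma-4)})$.

In the algorithm we store $\psi(z+g_1+\dots+g_k)$. The second relation in
(\ref{symmetry}) holds with $g'=\psi(X')$, both sides being
$\E'[4\im X\im X'/|(X-1)(X'-1)-1|^2]$. So (\ref{htheorem}) is unchanged. The messages
obey $|g|\le2/\eta$ and $\im g\ge\eta|g+1|^2$. Writing
$X-1=z-1-k+\sum_l(g_l+1)$, we obtain in place of (\ref{inverse}) the bound
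$1/\im g_0\le(|z-1-k|^2+k)/\eta$, whose mean is again at most $C/\eta$. Thus
{\it Theorem 3 holds for the Laplacian}. By the invariance of $\delta$ it applies to
the Green functions $-1/X$ as well as to the messages.

\section{Finite weighted networks}

The weight-degree correlations of \cite{Bianconi} have the form
$w_{ij}=w_0(q_iq_j)^\theta$, and we take $w_0>0$. More generally, let
$w_{ij}=\kappa_i\kappa_j$, where each label carries a number $\kappa_i>0$. We define the
message of a branch as $\kappa_i^2$ times its Green function. Then (\ref{cavity}) becomes
\be
g_0=-\frac1X,\qquad X=\frac z{\kappa_i^2}+\sum_{l=1}^kg_l ,
\ee
and the Green function at the root is $g_0/\kappa_i^2$. A single population therefore
suffices for all degrees.

Suppose first that all $\kappa_i\le1$, so that the bounds on $\|V_{xy}\|$ and $R_x$ hold.
Adding a link multiplies the determinant by $(1+\xi)^2-ab$, where now
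$a=\kappa_x^2G_{xx}$, $b=\kappa_y^2G_{yy}$ and $\xi=\kappa_x\kappa_yG_{xy}$. We use
$\kappa_x^2G_{xx}$ in place of $G_{xx}$ in the definitions of $X_x$, $\beta$ and
$\hat\chi$, and multiply $\alpha_x$ and $\beta_x$ by $\kappa_x$. The factors $\kappa$
cancel in the right side of (\ref{taylor}), in $\int|\alpha_x|^2d\tau$ and
$\int|\beta_x|^2d\tau$, and in $\Gamma$. Thus {\it Theorems 1 and 2 hold unchanged}.

For general weights, let $\bar w$ be the larger of $1$ and $\max_{q_i\le Q}\kappa_i^2$.
Deleting the hubs and dividing the matrix by $\bar w$ gives
\be
\E\,d_L(F_N,F)\le C\,\bar w\,(Q+\ln N)\,N^{-1/4}+2p(Q).
\ee
For scale-free networks with $\theta\ge0$ this is
$O(N^{-(\gamma-1)/(4\gamma+8\theta)})$.

If $1/Q\le\kappa_i\le1$, then $\im(z/\kappa_i^2)\ge\eta$ and $|z/\kappa_i^2|\le Q^3$. The
last equality in (\ref{htheorem}) becomes an upper bound, and (\ref{inverse}) holds with
$z/\kappa_i^2$ in place of $z$. Hence {\it Theorem 3 holds for these weights too}.

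\medskip
To summarize, at finite mean degree the replica equations describe the spectra of finite
networks with a power-law error at every energy, and population dynamics solves them at
polynomial cost. The dependence on $N$ in (\ref{main}) matches the size of the actual
correction up to logarithms. We do not claim that the other exponents are optimal. In
particular, we leave open whether $N^{-1/4}$ in (\ref{levy}) can be lowered to
$N^{-1/2}$, the size of the sample-to-sample fluctuations.

\end{document}
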